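\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cset}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{\bf Strict nilpotency and bispectrality in the Weyl algebra
without Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horozov proved that a monic differential operator with polynomial
coefficients is strictly nilpotent as soon as it acts nilpotently on one
non-constant polynomial. He deduced that for such operators bispectrality and
strict nilpotency coincide. We give short direct proofs of both theorems.
Newton polygons, automorphisms and descent on the order are replaced by
Hilbert's basis theorem and Lagrange interpolation.
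\end{abstract}

\noindent Mathematics Subject Classification: 16S32, 16W25, 47E05.

\setcounter{section}{-1}
\section{Introduction}

Bispectral operators were classified in order two by Duistermaat and
Gr\"unbaum \cite{DG}, and in rank one by Wilson \cite{W}. For operators with
polynomial coefficients the answer was found by Horozov \cite{H1} (see also
the survey \cite{H2}), whose proof rests on Dixmier's structure theory of the
Weyl algebra \cite{Dx}. The aim of this note is to obtain the same answer
without that theory. We begin with the definitions.

Let $A_1=\Cset[x][\p]$, $\p=d/dx$, be the Weyl algebra. We say that $L\in A_1$
\emph{acts nilpotently} on $T$ if $\ad_L^n(T)=0$ for some $n$. If this holds
for every $T\in A_1$, then $L$ is \emph{strictly nilpotent}.

An operator $L(x,\p_x)$ is \emph{bispectral} if there are a differential
operator $\Lambda(z,\p_z)$, non-constant functions $f(z)$ and $\theta(x)$, and
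a function $\psi(x,z)\not\equiv0$ such that
\begin{equation}\label{bisp}
 L\psi=f(z)\psi,\qquad \Lambda\psi=\theta(x)\psi .
\end{equation}
All functions and coefficients here are holomorphic for $x$ and $z$ in some
discs. As in \cite{H1}, we consider operators normalized by
\begin{equation}\label{monic}
 L=\p^N+\sum_{j=0}^{N-1}V_j(x)\p^j,\qquad N\ge1 .
\end{equation}
The main results of \cite{H1} are the following two theorems.

\begin{theorem}\label{tA}
Let $L\in A_1$ have the form \eqref{monic}. Then $L$ is bispectral exactly
when it is strictly nilpotent.
\end{theorem}

\begin{theorem}\label{tB}
For $L\in A_1$ the following are equivalent:
\begin{enumerate}
\item[1)] $L$ is strictly nilpotent;
\item[2)] either $L\in\Cset[x]$, or $L$ has the form \eqref{monic} up to a
non-zero constant factor and acts nilpotently on a non-constant polynomial
$\theta(x)$.
\end{enumerate}
\end{theorem}

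\noindent (The constant factor is left implicit in \cite{H1}.)

The heart of the matter is the implication $2)\Rightarrow1)$. In \cite{H1} one
selects an edge of the Newton polygon of $L$ and goes through the cases of
Dixmier's normal form lemma \cite[Lemme 7.3]{Dx}. One then lowers the order of
$L$ by an automorphism of $A_1$ and repeats, following the image of $\theta$
at every step. To get Theorem \ref{tA} one needs in addition Dixmier's
classification of strictly nilpotent elements and the explicit wave functions
of Bakalov, Horozov and Yakimov \cite{BHY}. We know of no other earlier proof.

Our proof of $2)\Rightarrow1)$ has no cases, and $L$ is never changed. We show
in turn that $L$ acts nilpotently on
\[
 (x-\alpha)^N\ \text{ for some }\alpha,\qquad\text{then on } x,
 \qquad\text{then on }\p .
\]
The argument is valid over any field of characteristic zero. For Theorem
\ref{tA} we obtain $\psi$ by solving a linear system of ordinary differential
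equations. Beyond textbook material, the only result quoted in the proofs is
Schur's theorem that centralizers are commutative, and it enters only in this
last step.

Several ingredients are borrowed. Our model was the theorem of Vasconcelos
\cite{V} that local nilpotency of a derivation passes to integral extensions
of commutative domains of characteristic zero. Degree functions and conductors
stable under a derivation are standard tools in that subject. That
$x^sLx^{-s}$ is a polynomial in $s$ is familiar from indicial equations and
Bernstein--Sato polynomials. Computations with leading coefficients like those
of section 1 appear in \cite{DG} and in \cite[sections 3, 4]{BW}, and the one
we use for $1)\Rightarrow2)$ occurs inside the descent in \cite{H1}. The
equivalence of \eqref{bisp} with the \emph{ad-condition} $\ad_L^n(\theta)=0$
was proved for $N=2$ in \cite{DG}, and our proof of its necessity is theirs.
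What appears to be new is the cancellation property in Lemma \ref{lcancel} and
its combination with interpolation in the exponent.

Section 1 collects the standard facts that we use. Section 2 contains the
proofs.

\section{Preliminaries on the Weyl algebra}

The algebra $A_1$ has no zero divisors. Fix $L\in A_1$ and put
\[
 \delta=\ad_L,\qquad C=\ker\delta,\qquad B=\bigcup_{n\ge1}\ker\delta^n .
\]
Thus $L$ is strictly nilpotent when $B=A_1$. For $0\ne T\in B$ let $\nu(T)$ be
the largest $n\ge0$ with $\delta^n(T)\neq0$, and put $\nu(0)=-\infty$. If
$\nu(T_1)=k\ge0$ and $\nu(T_2)=l\ge0$, the Leibniz rule gives
$\delta^{k+l}(T_1T_2)=\binom{k+l}{k}\delta^k(T_1)\delta^l(T_2)$, a non-zero
element of $C$. Hence $B$ is a $\delta$-stable subalgebra, and on it
\begin{equation}\label{nu}
\begin{gathered}
 \nu(T_1T_2)=\nu(T_1)+\nu(T_2),\qquad \nu(\delta T)\le\nu(T)-1,\\
 \nu(T_1+T_2)\le\max\bigl(\nu(T_1),\nu(T_2)\bigr).
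\end{gathered}
\end{equation}

If $T$ has order $k$ and its leading coefficient has degree $l$, we call
$x^l\p^k$ the \emph{leading monomial} of $T$. With dots standing for terms of
lower order, we have
\begin{equation}\label{bracket}
 [\,v\p^j+\dots,\ g\p^k+\dots]=(jvg'-kv'g)\,\p^{j+k-1}+\dots .
\end{equation}
Iterating, we get for any function $\theta(x)$ and any $L$ of the form
\eqref{monic}
\begin{align}
 \delta^n(\theta)&=N^n\theta^{(n)}\p^{n(N-1)}+\dots,\label{up}\\
 \ad_\theta^k(g\p^k+\dots)&=(-1)^kk!\,g\,(\theta')^k .\label{down}
\end{align}

The next classical fact is needed only for Theorem \ref{tA}.

\begin{theorem}[Schur \cite{S}; see also \cite{A}]\label{tSchur}
If $L$ has the form \eqref{monic}, its centralizer $C$ is commutative.
\end{theorem}

For such $L$ the centralizer is also a finitely generated $\Cset[L]$-module.
Indeed, by \eqref{bracket} its elements have constant leading coefficients. So
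it is generated by one element of least order from each residue class modulo
$N$ in which orders of its elements occur.

\section{Proofs}

We start with Theorem \ref{tB}. In the first three lemmas $L\in A_1$ has the
form \eqref{monic}, and $B$ contains a polynomial $\theta(x)$ of degree
$d\ge1$. Let $S$ be the set of non-zero polynomials in $x$ that belong to $B$.
It is closed under multiplication. The first lemma says that its elements can
be cancelled, and the next two use this to show that $x\in B$.

\begin{lemma}\label{lcancel}
If $T\in A_1$, $q\in S$ and $Tq\in B$, then $T\in B$.
\end{lemma}

\begin{proof}
Put $M=\{T\in A_1:\ Tq\in B\text{ for some }q\in S\}$. Since the elements of
$S$ commute, $M$ is a vector space with $LM\subset M$ and $M\theta\subset M$.
Also $ML\subset M$: expanding $\ad_q^{N+1}(L)=0$ gives $Lq^{N+1}\in qB$, so
$Tq\in B$ implies $TLq^{N+1}\in B$. Hence $\delta(M)\subset M$.

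Let the commutative polynomial ring $\Cset[X,Y]$ act on $A_1$ by
$X\cdot T=LT$ and $Y\cdot T=T\theta$. This module is generated by the finitely
many $x^i\p^j$ with $i<d$, $j<N$. Indeed, $L^kx^i\p^j\theta^l$ has leading
monomial $x^{i+dl}\p^{j+Nk}$, and every monomial arises in this way. By
Hilbert's basis theorem the submodule $M$ has finitely many generators
$T_1,\dots,T_r$. Choose one $q\in S$ with all $T_iq\in B$. As $q$ commutes
with $\theta$, we get $Mq\subset B$.

Whenever $Mb\subset B$, the identity $T\delta(b)=\delta(Tb)-\delta(T)b$ shows
that $M\delta(b)\subset B$. Therefore $Mc\subset B$ for
$c=\delta^{\nu(q)}(q)$, which is a non-zero element of $C$. For $T\in M$ and
large $n$ we now have $\delta^n(T)\,c=\delta^n(Tc)=0$, so $T\in B$.
\end{proof}

\begin{lemma}\label{lpower}
There is $\alpha\in\Cset$ such that $(x-\alpha)^N\in B$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the root of the linear polynomial $\theta^{(d-1)}$. By
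\eqref{up}, the element $\delta^{d-1}(\theta)\in B$ is a non-zero constant
multiple of $(x-\alpha)\p^k+\dots$, where $k=(d-1)(N-1)$. Applying
\eqref{down} to this element and to $L$, we find that $(x-\alpha)(\theta')^k$
and $(\theta')^N$ belong to $S$. Hence so do $(x-\alpha)^N(\theta')^{kN}$ and
$(\theta')^{kN}$, and Lemma \ref{lcancel} applies.
\end{proof}

\begin{lemma}\label{lroot}
We have $x\in B$.
\end{lemma}

\begin{proof}
Put $y=x-\alpha$, $u=y^N\in S$, $m=\nu(u)$ and $n=m+1$. For integers $s\ge0$
consider the following element of $\Cset(x)[\p]$:
\[
 F(s)=\delta^n(y^s)\,y^{-s}
     =\sum_{i=0}^n(-1)^i\binom ni L^{n-i}\,(y^sLy^{-s})^i .
\]
Since $y^s\p y^{-s}=\p-s/y$, it is a polynomial in $s$, of degree at most $J$,
say. Lagrange interpolation at $s=0,N,\dots,JN$ gives rational numbers
$\lambda_j$ with $F(1)=\sum_{j=0}^J\lambda_jF(jN)$. Multiply this on the right
by $u^{J+1}$ and put $T=\delta^n(y)\,y^{N-1}\in A_1$. The result is
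\[
 T\,u^J=\sum_{j=0}^J\lambda_j\,\delta^n(u^j)\,u^{J+1-j}.
\]
The right-hand side lies in $B$, so $T\in B$ by Lemma \ref{lcancel}. Now
\eqref{nu} gives
\[
 \nu(T)+Jm\le(J+1)m-n=Jm-1 .
\]
Thus $\nu(T)<0$, which means that $T=0$. Hence $\delta^n(x)=\delta^n(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
$2)\Rightarrow1)$. If $L\in\Cset[x]$, then $\delta$ lowers the order, so
$B=A_1$. Otherwise we may assume \eqref{monic}, and $x\in B$ by Lemma
\ref{lroot}. The algebra $B$ then contains $V_{N-1}$ and
\[
 \ad_x^{N-1}(L)=(-1)^{N-1}(N-1)!\,(N\p+V_{N-1}).
\]
So it contains $\p$, and $B=A_1$.

$1)\Rightarrow2)$. Let $L\notin\Cset[x]$ have leading monomial $x^e\p^N$. As
$L$ acts nilpotently on $x$, we only have to rule out $e\ge1$. Suppose that
$e\ge1$, and for $T$ with leading monomial $x^l\p^k$ put $w(T)=Nl-ek$. If
$w(T)\ne0$, then by \eqref{bracket} $\delta T$ is non-zero with leading
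monomial $x^{l+e-1}\p^{k+N-1}$, so that $w(\delta T)=w(T)+e-N$. Start from
$T=x$ if $e\ge N$, and from $T=\p$ if $e<N$. Then $w$ stays positive in the
first case and negative in the second. Hence no $\delta^n(T)$ vanishes, a
contradiction.
\end{proof}

To pass to Theorem \ref{tA} we show that bispectrality is equivalent to the
ad-condition. From now on $L\in A_1$ is any operator of the form
\eqref{monic}. We shall use twice the following observation.
\begin{itemize}
\item[$(*)$] If $L\psi=f(z)\psi$ with $\psi\not\equiv0$ and $f$ non-constant,
then no non-zero differential operator $T(x,\p_x)$ annihilates $\psi$.
\end{itemize}
Indeed, the functions $\psi(\cdot,z)$ include eigenfunctions of $L$ with
infinitely many different eigenvalues, while $\ker T$ has finite dimension.

\begin{lemma}[cf. \cite{DG}]\label{lnec}
If \eqref{bisp} holds, then $\theta$ is a polynomial and $\theta\in B$.
\end{lemma}

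\begin{proof}
Operators in $x$ commute with operators in $z$, so
\[
 \delta^n(\theta)\psi=(L-f)^n\theta\psi=(L-f)^n\Lambda\psi
 =(-\ad_f)^n(\Lambda)\psi .
\]
This is zero when $n$ exceeds the order of $\Lambda$. Then
$\delta^n(\theta)=0$ by $(*)$, and $\theta^{(n)}=0$ by \eqref{up}.
\end{proof}

\begin{lemma}\label{lsuf}
If $B$ contains a non-constant polynomial $\theta(x)$, then \eqref{bisp} has a
solution with this $\theta$ and with $f(z)=z$.
\end{lemma}

\begin{proof}
By \eqref{up} we have $\nu(\theta)\ge1$. Put
$P=\delta^{\nu(\theta)-1}(\theta)$ and $c=[L,P]$, so that $0\ne c\in C$. We
shall find a common eigenfunction of $C$ on which $P$ acts as a multiple of
$\p_z$.

Let $U$ be a disc in the $z$-plane and $K$ its field of meromorphic functions.
We work in the $K$-space of quotients $\varphi(x,z)/h(z)$, with $\varphi$
holomorphic on $\Cset\times U$ and $h\not\equiv0$ holomorphic on $U$. By the
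existence and uniqueness theorem for linear differential equations, the kernel
of $L-z$ in this space has dimension $N$. The commutative algebra $C$ acts on
this kernel. It has finitely many generators, all integral over $\Cset[L]$, so
their eigenvalues are algebraic functions of $z$. Choose $U$ so that these lie
in $K$. Then there is a homomorphism $\chi:C\to K$ with $\chi(L)=z$ for which
\[
 E=\{\psi:\ g\psi=\chi(g)\psi\ \text{ for all }g\in C\}
\]
is non-zero and finite-dimensional over $K$. By $(*)$, $\chi$ is injective.

For $g\in C$ we have $\delta[g,P]=[g,c]=0$, so $[\,\cdot\,,P]$ is a derivation
of $C$. Take a non-zero polynomial $G(X,Y)$ of least degree in $Y$ with
$G(L,g)=0$. Then $G_Y(L,g)\ne0$. Apply $[\,\cdot\,,P]$ to $G(L,g)=0$ and
$d/dz$ to $G(z,\chi(g))=0$:
\[
 G_X(L,g)\,c+G_Y(L,g)\,[g,P]=0,\qquad
 G_X(z,\chi(g))+G_Y(z,\chi(g))\,\chi(g)'=0 .
\]
Since $\chi$ is injective, these give $\chi([g,P])=\chi(c)\chi(g)'$. It
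follows that $\nabla=\chi(c)\p_z-P$ preserves $E$, because for $\psi\in E$
\[
 (g-\chi(g))\nabla\psi=[g-\chi(g),\nabla]\psi
 =\bigl(\chi(c)\chi(g)'-[g,P]\bigr)\psi=0 .
\]
In a basis of $E$ the equation $\nabla\psi=0$ is a linear system $v'=R(z)v$
with $R$ meromorphic. So, after shrinking $U$, there is a holomorphic
$\psi\not\equiv0$ with
\[
 g\psi=\chi(g)\psi\quad(g\in C),\qquad P\psi=\chi(c)\p_z\psi .
\]

Finally, $T\psi\in K[\p_z]\psi$ for every non-zero $T\in B$, by induction on
$n=\nu(T)$. Indeed, put $g=\delta^n(T)/n!\in C$ and $T_1=Tc^n-gP^n$. Since
$\delta^n(P^n)=n!\,c^n$, we have $\delta^n(T_1)=0$, that is, $\nu(T_1)<n$.
Moreover
\[
 \chi(c)^n\,T\psi=T_1\psi+(\chi(c)\p_z)^n\bigl(\chi(g)\psi\bigr),
\]
which completes the induction. For $T=\theta$ we obtain
$\theta\psi=\Lambda\psi$ with $\Lambda\in K[\p_z]$. It remains to shrink $U$
so as to avoid the poles of the coefficients of $\Lambda$.
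\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
By Lemmas \ref{lnec} and \ref{lsuf}, $L$ is bispectral exactly when it acts
nilpotently on a non-constant polynomial. By Theorem \ref{tB} this is
equivalent to strict nilpotency.
\end{proof}

We close with two remarks, on which the proofs above do not depend.

\begin{remark}
Dixmier \cite[Th\'eor\`eme 9.1]{Dx} showed that a strictly nilpotent $L$
equals $Q(\phi(\p))$ for some polynomial $Q$ and some automorphism $\phi$ of
$A_1$. If one grants this, as is done in \cite{H1}, then Lemma \ref{lsuf} can
be replaced by a few lines. Put $L_0=\phi(\p)$ and $P=\phi(x)$. By
\eqref{monic}, $L_0$ has positive order and constant leading coefficient.
Since $[L_0,P]=1$, the operator $\p_z-P$ commutes with $L_0-z$. On the entire
solutions of $L_0\psi=z\psi$, the equation $\p_z\psi=P\psi$ is therefore a
linear system in $z$ with entire coefficients, and it has an entire solution
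$\psi\not\equiv0$. Writing $x=\sum a_{ij}L_0^iP^j$, we get \eqref{bisp} with
$f=Q$, $\theta=x$ and $\Lambda=\sum a_{ij}\p_z^jz^i$. Also $C=\Cset[L_0]$,
which is the description of centralizers given in \cite{H1}.
\end{remark}

\begin{remark}
Lemma \ref{lcancel} is the place where it matters that the coefficients are
polynomials. The Bessel operator $L=\p^2+x^{-2}$ satisfies $\delta^3(x^2)=0$.
But $\delta^2(x)=4x^{-3}$, so by \eqref{up} it does not act nilpotently on
$x$.
\end{remark}

\end{document}
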